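\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Random attractors for retarded SPDEs: a short proof]
{A short proof of the existence of random attractors for retarded SPDEs with time smooth diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

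\begin{abstract}
Bessaih, Garrido-Atienza and Schmalfu{\ss} proved that a retarded parabolic equation, driven by a Hilbert-valued Brownian motion through a diffusion coefficient that is differentiable in time along paths, generates a random dynamical system. They obtained a random attractor when the time lag is small. We give a short, self-contained proof of these results. The stochastic convolution is read as a Riemann--Stieltjes integral and estimated through the increments of the noise. One contraction then gives the global solution, and one inequality for the convolution gives both dissipativity and compactness. No stopping times, H\"older norms or Gronwall lemma are used. The restriction on the time lag turns out to be unnecessary: it suffices that the growth rate of the drift be smaller than the first eigenvalue of the linear part, and this threshold is sharp.
\end{abstract}

\maketitle

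\section{Introduction}

This note concerns the long-time behavior of the stochastic evolution equation with delay
\begin{equation}\label{eq}
\left\{
\begin{aligned}
du&=(Au(t)+F(u_t))\,dt+G(u_t)\,dW(t), &&t\ge 0,\\
u(t)&=\xi(t), &&t\in[-\mu,0].
\end{aligned}
\right.
\end{equation}
Here $A$ generates an analytic semigroup $S$ on a Hilbert space $H$, $W$ is a Hilbert-valued Brownian motion, $\mu>0$ is the time lag, and $u_t(s)=u(t+s)$ for $s\in[-\mu,0]$.

The It\^o theory solves \eqref{eq} outside a null set that depends on $\xi$, which is not enough to define a random dynamical system in the sense of \cite{Arn}. For equations in finite dimension, Mohammed and Scheutzow \cite{MS} constructed a semiflow by assuming that the diffusion coefficient regularizes paths in time. Bessaih, Garrido-Atienza and Schmalfu{\ss} \cite{BGS} treated \eqref{eq} when $t\mapsto G(u_t)$ is continuously differentiable for every continuous $u$. They removed the stochastic integral by an integration by parts, as in Bensoussan and Frehse \cite{BF}, and showed that \eqref{eq} generates a random dynamical system. Their main theorem provides a random attractor if $G$ and its time derivative are bounded and
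\begin{equation}\label{old}
\mu<\frac1\lambda\log\frac{\lambda}{C_F},
\end{equation}
where $\lambda$ is a decay rate of $S$ and $C_F$ is the linear growth rate of $F$.

The proof in \cite{BGS}, the only one we know of, builds local solutions on intervals where a H\"older seminorm of the noise is small and joins them along stopping times. It checks the cocycle property by computation. It then obtains an absorbing ball from Gronwall's lemma, proves that the radius is tempered, derives bounds in a fractional power space and in a H\"older space, and applies an abstract existence theorem for attractors. Later pathwise work includes \cite{KNS,BSST}, on additive noise without delay, and \cite{CDH}, on Young delay equations in $\RR^d$, where stopping times and a condition of the type \eqref{old} appear again.

Our proof rests on the fact that $r\mapsto S(t-r)G(u_r)$ has bounded variation. The stochastic convolution is therefore a Riemann--Stieltjes integral, and the cocycle property holds for the same reason as for a deterministic equation. Since this integral sees only increments of the noise path $\omega$, we may integrate by parts against $\omega(r)-\omega(t)$ instead of $\omega(r)$. This removes the boundary term $G(u_t)\omega(t)$, which is what forces the localization in \cite{BGS}, and leaves a Volterra equation. The same formula gives the bound \eqref{noise} below, which is all that the attractor requires of the noise term. We obtain the theorem of \cite{BGS} with \eqref{old} replaced by the weaker condition $C_F<\lambda_1$, where $\lambda_1$ is the first eigenvalue of $-A$.

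The individual devices are known, and our contribution is to see that together they suffice. Integration by parts against increments is the idea behind the pathwise mild solutions of Pronk and Veraar \cite{PV}, which Kuehn, Neam\c tu and Sonner \cite{KNS} applied to attractors. Exponentially weighted norms in fixed point arguments go back to Bielecki \cite{Bie}. Lemma \ref{apriori} is a form of Halanay's inequality \cite{Hal}; see \cite{LLJ} for integral versions and their use for deterministic retarded equations. Lemma \ref{compact} adapts the classical argument for compact semigroups \cite[Section 6.2]{Paz}. The last step follows the usual construction of random attractors \cite{CF,FS} and their description by complete orbits \cite{Wan}. All of these steps are proved below.

Section 2 contains the assumptions and the construction of the random dynamical system. Section 3 contains the two estimates and the main result, Theorem \ref{main}.

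\section{Pathwise solutions and the cocycle}

We first fix the model for the noise. Let $U$ and $H$ be separable Hilbert spaces, both with norm $|\cdot|$, and let $\|\cdot\|$ denote operator norms. Let $C_0(\RR;U)$ be the space of continuous paths vanishing at $0$, with the topology of locally uniform convergence. It carries the two-sided Wiener measure $\PP$ with trace-class covariance $Q$, which is preserved by the shifts
\[
\theta_t\omega=\omega(t+\cdot)-\omega(t),\qquad t\in\RR .
\]
The phase space is $C_\mu=C([-\mu,0];H)$ with the supremum norm $\|\cdot\|_\mu$.

\begin{definition}
Let $\Omega\subset C_0(\RR;U)$ be a shift-invariant Borel set of full measure. A \emph{random dynamical system} over $\Omega$ is a measurable map $\phi:\RR^+\times\Omega\times C_\mu\to C_\mu$ such that
\[
\phi(0,\omega,\xi)=\xi,\qquad
\phi(t+\tau,\omega,\xi)=\phi(t,\theta_\tau\omega,\phi(\tau,\omega,\xi))
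\]
for all $t,\tau\ge0$, $\omega\in\Omega$ and $\xi\in C_\mu$.
\end{definition}

Our assumptions are those of \cite{BGS}. Fix $\nu\in(0,1)$.
\begin{itemize}
\item[(H1)] $-A$ is self-adjoint and strictly positive on $H$, with compact inverse. Its least eigenvalue is denoted by $\lambda_1$.
\item[(H2)] The maps $F:C_\mu\to H$, $G:C_\mu\to L(U;D((-A)^\nu))$ and $K:C_\mu\to L(U;H)$ are globally Lipschitz.
\item[(H3)] For all $T>0$ and $u\in C([-\mu,T];H)$, the map $t\mapsto G(u_t)$ lies in $C^1([0,T];L(U;H))$ and has derivative $K(u_t)$.
\end{itemize}
The letter $c$ denotes constants that depend only on the coefficients and on $\mu$. By the spectral theorem, $S(s)=e^{sA}$ is compact for $s>0$, and
\begin{equation}\label{sg}
\|S(s)\|\le e^{-\lambda_1s},\qquad
\|S(s)\|+\|(-A)^{1-\nu}S(s)\|\le c\,s^{\nu-1}e^{-\lambda_1s/2}.
\end{equation}
For $s>0$ and $\xi\in C_\mu$ put
\[
\Lambda(s,\xi)=S(s)K(\xi)+(-A)^{1-\nu}S(s)\,(-A)^\nu G(\xi)\in L(U;H).
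\]

Let $u\in C([a-\mu,t];H)$ and $\Psi(r)=S(t-r)G(u_r)$. By (H3), $\Psi$ is continuously differentiable on $[a,t)$ with $\Psi'(r)=\Lambda(t-r,u_r)$, and this derivative is integrable by \eqref{sg}. So $\Psi$ has a norm limit at $t$, which must be its strong limit $\Psi(t)$. Thus $\Psi$ is a primitive of $\Psi'$ on $[a,t]$. For a partition $a=r_0<\dots<r_n=t$ and any continuous path $\omega$, summation by parts gives
\begin{multline*}
\sum_i\Psi(r_i)(\omega(r_{i+1})-\omega(r_i))\\
=\Psi(a)(\omega(t)-\omega(a))+\sum_i\int_{r_i}^{r_{i+1}}\Psi'(r)(\omega(t)-\omega(r_{i+1}))\,dr .
\end{multline*}
As the mesh tends to zero, these sums converge. Their limit is the Riemann--Stieltjes integral
\begin{equation}\label{ibp}
\begin{split}
\int_a^tS(t-r)G(u_r)\,d\omega(r)={}&S(t-a)G(u_a)(\omega(t)-\omega(a))\\
&+\int_a^t\Lambda(t-r,u_r)(\omega(t)-\omega(r))\,dr .
\end{split}
\end{equation}

We call $u\in C([a-\mu,\infty);H)$ an \emph{$\omega$-solution from time $a$} if, for all $t\ge a$,
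\begin{equation}\label{mild}
u(t)=S(t-a)u(a)+\int_a^tS(t-r)F(u_r)\,dr+\int_a^tS(t-r)G(u_r)\,d\omega(r).
\end{equation}
Such solutions have two elementary properties.
\begin{itemize}
\item[(a)] An $\omega$-solution from time $a$ is an $\omega$-solution from every time $b\ge a$. To see this, split both integrals at $b$ and factor $S(t-b)$ out of the parts over $[a,b]$.
\item[(b)] $u$ is an $\omega$-solution from time $a$ if and only if $u(\cdot+\tau)$ is a $\theta_\tau\omega$-solution from time $a-\tau$. Indeed, the Riemann--Stieltjes sums involve only increments of $\omega$.
\end{itemize}

\begin{theorem}\label{rds}
Assume {\rm(H1)--(H3)}. For every $\omega\in C_0(\RR;U)$ and $\xi\in C_\mu$ there is exactly one $\omega$-solution $u$ from time $0$ with $u_0=\xi$. The map $\phi(t,\omega,\xi)=u_t$ is jointly continuous and is a random dynamical system.
\end{theorem}

\begin{proof}
Fix $T>0$ and let $X=C([-\mu,T];H)$. For $u\in X$ define $\tT_{\omega,\xi}u=\xi$ on $[-\mu,0]$ and, for $t\in[0,T]$,
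\begin{align*}
\tT_{\omega,\xi}u(t)={}&S(t)\big(\xi(0)+G(\xi)\omega(t)\big)\\
&+\int_0^t\big[S(s)F(u_{t-s})+\Lambda(s,u_{t-s})(\omega(t)-\omega(t-s))\big]\,ds .
\end{align*}
By \eqref{ibp}, the fixed points of $\tT_{\omega,\xi}$ are precisely the solutions up to time $T$ with $u_0=\xi$. By \eqref{sg} and dominated convergence, $\tT_{\omega,\xi}u(t)$ is jointly continuous in $(t,\omega,\xi)$ for fixed $u$. Hence $\tT_{\omega,\xi}u$ belongs to $X$ and depends continuously on $(\omega,\xi)$.

For $\rho>0$ give $X$ the equivalent norm $\|u\|_X=\max_{-\mu\le t\le T}e^{-\rho t}|u(t)|$, so that $\|u_r\|_\mu\le e^{\rho r}\|u\|_X$. If $|\omega|\le M$ on $[0,T]$, then (H2) and \eqref{sg} give
\[
\|\tT_{\omega,\xi}u-\tT_{\omega,\xi}v\|_X
\le c(1+M)\Big(\int_0^\infty s^{\nu-1}e^{-\rho s}\,ds\Big)\|u-v\|_X\le\tfrac12\|u-v\|_X
\]
once $\rho$ is large in terms of $M$. So there is a unique fixed point. It is continuous in $(\omega,\xi)$, because the contraction is locally uniform in these parameters.

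Since $T$ is arbitrary, the solution is global and $\phi$ is continuous, hence measurable. By (a) and (b), $u(\cdot+\tau)$ is the $\theta_\tau\omega$-solution from time $0$ with initial segment $u_\tau$. This is the cocycle property.
\end{proof}

By (b), each $\xi\in C_\mu$ also determines a unique $\omega$-solution from any time $a$ with $u_a=\xi$, and it satisfies
\begin{equation}\label{process}
u_t=\phi(t-a,\theta_a\omega,u_a),\qquad t\ge a .
\end{equation}

\begin{remark}
These are the solutions considered in \cite{BGS}. Indeed, inserting $\int_0^t\Psi'(r)\,dr=\Psi(t)-\Psi(0)$ in \eqref{ibp} with $a=0$ gives
\[
G(u_t)\omega(t)+\int_0^tAS(t-r)G(u_r)\omega(r)\,dr-\int_0^tS(t-r)K(u_r)\omega(r)\,dr,
\]
which is the expression used there. They are also mild solutions in the It\^o sense. The value $u(t)$ is a continuous function of $\xi$ and $\omega|_{[0,t]}$, so the integrand $\Psi$ is continuous and adapted. Hence the left-endpoint sums above converge in probability to the It\^o integral.
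\end{remark}

\begin{example}\label{ex}
The model case in \cite{BGS} is $G(\xi)=\mu^{-1}\int_{-\mu}^0g(\xi(s))\,ds$, with a Lipschitz map $g:H\to L(U;D((-A)^\nu))$. Here $G(u_t)=\mu^{-1}\int_{t-\mu}^tg(u(r))\,dr$, so (H3) holds with $K(\xi)=\mu^{-1}(g(\xi(0))-g(\xi(-\mu)))$. If $g$ is bounded, so are $G$ and $K$.
\end{example}

\section{Existence of the random attractor}

From now on, $\Omega$ is any shift-invariant Borel set of full measure whose paths satisfy
\begin{equation}\label{growth}
c_\eps(\omega):=\sup_{t\in\RR}e^{-\eps|t|}|\omega(t)|<\infty\qquad\text{for all }\eps>0 .
\end{equation}
The set of all paths with \eqref{growth} is one choice. It is Borel and shift-invariant, and Doob's inequality gives
\[
\EE\, c_\eps\le\sum_{n\ge1}e^{-\eps(n-1)}\,\EE\sup_{|t|\le n}|\omega(t)|\le4\sum_{n\ge1}e^{-\eps(n-1)}\sqrt{n\operatorname{tr}Q}<\infty .
\]
The set used in \cite{BGS} is another choice, since its paths grow at most polynomially.

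A function $R:\Omega\to\RR^+$ is \emph{tempered} if $e^{-\eps|t|}R(\theta_t\omega)\to0$ as $t\to\pm\infty$, for all $\eps>0$ and $\omega\in\Omega$. Let $\dD$ consist of the families $D=(D(\omega))_{\omega\in\Omega}$ of nonempty closed subsets of $C_\mu$ such that the distance $d(\eta,D(\omega))$ is measurable in $\omega$ for each $\eta\in C_\mu$ and $\sup_{\xi\in D(\omega)}\|\xi\|_\mu$ is tempered. We write $\dist(E,E')=\sup_{\xi\in E}d(\xi,E')$.

\begin{definition}
A \emph{random attractor} is a family $\aA\in\dD$ of compact sets such that, for all $\omega\in\Omega$, $t\ge0$ and $D\in\dD$,
\[
\phi(t,\omega,\aA(\omega))=\aA(\theta_t\omega),\qquad
\lim_{\tau\to\infty}\dist\big(\phi(\tau,\theta_{-\tau}\omega,D(\theta_{-\tau}\omega)),\aA(\omega)\big)=0 .
\]
\end{definition}

In addition to (H1)--(H3), we now assume the following.
\begin{itemize}
\item[(H4)] $G$ and $K$ are bounded, in $L(U;D((-A)^\nu))$ and $L(U;H)$ respectively.
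\item[(H5)] $|F(\xi)|\le\bar C_F+C_F\|\xi\|_\mu$ for all $\xi\in C_\mu$, where $C_F<\lambda_1$.
\end{itemize}
Condition (H4) is as in \cite{BGS}. Condition \eqref{old} implies $C_F<\lambda$, and every decay rate $\lambda$ of $S$ is at most $\lambda_1$. So (H5) also follows from the hypotheses of \cite{BGS}.

By (H5) we can fix $\gamma\in(0,\lambda_1/2)$ so small that
\[
q:=\frac{C_Fe^{\gamma\mu}}{\lambda_1-\gamma}<1 .
\]
By (H4) and \eqref{sg}, $\|\Lambda(s,\xi)\|\le cs^{\nu-1}e^{-\lambda_1s/2}$, and this bound remains integrable on $(0,\infty)$ after multiplication by $e^{\gamma s}$. Hence \eqref{ibp} yields, for every continuous $u$ and all $a\le t$,
\begin{equation}\label{noise}
\Big|\int_a^tS(t-r)G(u_r)\,d\omega(r)\Big|\le c\sup_{a\le r\le t}e^{-\gamma(t-r)}|\omega(t)-\omega(r)| .
\end{equation}
We measure the size of the noise by the random variable
\[
N(\omega)=1+\sup_{r\le0}e^{\gamma r}|\omega(r)| .
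\]
For $0<\eps\le\gamma$, \eqref{growth} gives $N(\theta_t\omega)\le1+2c_\eps(\omega)e^{\eps|t|}$. Thus $N$ is tempered, and $t\mapsto N(\theta_t\omega)$ is locally bounded.

\begin{lemma}\label{apriori}
There is a constant $c_0$ such that, for all $\omega\in\Omega$, every $\omega$-solution from time $a$ satisfies
\[
\|u_t\|_\mu\le c_0e^{-\gamma(t-a)}\|u_a\|_\mu+c_0N(\theta_t\omega),\qquad t\ge a .
\]
\end{lemma}

\begin{proof}
By (b) we may assume that $t=0$. Let $m=\max_{a-\mu\le\tau\le0}e^{\gamma\tau}|u(\tau)|$. For $a\le r\le\tau\le0$ we have
\[
\|u_r\|_\mu\le e^{\gamma(\mu-r)}m,\qquad e^{\gamma r}|\omega(\tau)-\omega(r)|\le2N(\omega).
\]
So \eqref{mild} and \eqref{noise} give, for $\tau\in[a,0]$,
\begin{align*}
e^{\gamma\tau}|u(\tau)|
&\le e^{\gamma a}|u(a)|+\frac{\bar C_F}{\lambda_1}+C_Fe^{\gamma\mu}m\int_a^\tau e^{-(\lambda_1-\gamma)(\tau-r)}\,dr+cN(\omega)\\
&\le e^{\gamma a}\|u_a\|_\mu+qm+cN(\omega).
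\end{align*}
The last bound holds trivially for $\tau\in[a-\mu,a]$ as well. Therefore $(1-q)m\le e^{\gamma a}\|u_a\|_\mu+cN(\omega)$. Since $\|u_0\|_\mu\le e^{\gamma\mu}m$, the lemma follows.
\end{proof}

\begin{lemma}\label{compact}
Let $\omega\in\Omega$, and let $\uU$ be a family of $\omega$-solutions from time $a$ with $\sup_{u\in\uU}\|u_a\|_\mu<\infty$. Then $\uU$ is relatively compact in $C([a+1,b];H)$ for every $b>a+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori} there is an $M$ with $\|u_t\|_\mu\le M$ for all $u\in\uU$ and $t\in[a,b]$. Let $0<h\le1$ and $t\in[a+1,b]$. Starting the solution at time $t-h$ and using \eqref{noise}, we get
\begin{equation}\label{step}
|u(t)-S(h)u(t-h)|\le\delta(h):=(\bar C_F+C_FM)h+c\sup_{\substack{r,r'\in[a,b]\\|r-r'|\le h}}|\omega(r)-\omega(r')| ,
\end{equation}
and $\delta(h)\to0$ as $h\to0$.

Let $E=\{u(t):u\in\uU,\ t\in[a+1,b]\}$. By \eqref{step}, $E$ lies within distance $\delta(h)$ of the relatively compact set $S(h)\{x:|x|\le M\}$. As $h$ is arbitrary, $E$ is relatively compact, and so $S(h)x\to x$ uniformly for $x\in E$. If $t-h$ and $t$ both lie in $[a+1,b]$, then \eqref{step} also gives
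\[
|u(t)-u(t-h)|\le\delta(h)+\sup_{x\in E}|S(h)x-x| .
\]
Thus $\uU$ is equicontinuous on $[a+1,b]$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

Put $R=c_0N$. Let $\sS(\omega)$ be the set of all $u\in C(\RR;H)$ that are $\omega$-solutions from every time and satisfy $\|u_t\|_\mu\le R(\theta_t\omega)$ for all $t\in\RR$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H5)}, with an arbitrary time lag $\mu>0$. Then the random dynamical system generated by \eqref{eq} has a unique random attractor, namely
\[
\aA(\omega)=\{u_0:u\in\sS(\omega)\}.
\]
\end{theorem}

\begin{proof}
By (b), $\sS(\theta_t\omega)=\{u(\cdot+t):u\in\sS(\omega)\}$. Hence, for $t\ge0$,
\[
\aA(\theta_t\omega)=\{u_t:u\in\sS(\omega)\}=\phi(t,\omega,\aA(\omega)),
\]
which is the invariance. Also, $\aA(\omega)$ is contained in the closed ball $B(\omega)$ with center $0$ and radius $R(\omega)$, and $B\in\dD$.

\smallskip
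\emph{Claim. If $t_n\to\infty$ and $e^{-\gamma t_n}\|\xi_n\|_\mu\to0$, then $\phi(t_n,\theta_{-t_n}\omega,\xi_n)$ has a subsequence converging to a point of $\aA(\omega)$.}
\smallskip

Let $u^n$ be the $\omega$-solution from time $-t_n$ with initial segment $\xi_n$, so that $u^n_0=\phi(t_n,\theta_{-t_n}\omega,\xi_n)$. Lemma \ref{apriori} gives
\[
\limsup_{n\to\infty}\|u^n_t\|_\mu\le R(\theta_t\omega)\qquad\text{for all }t\in\RR .
\]
Apply Lemma \ref{compact} with $a=-k-1$ and $b=k$, for each integer $k\ge1$, and take a diagonal subsequence. It converges locally uniformly to some $u\in C(\RR;H)$ with $\|u_t\|_\mu\le R(\theta_t\omega)$ for all $t$. Since $\phi$ is continuous, \eqref{process} passes to the limit for all $a\le t$. Thus $u\in\sS(\omega)$, and the claim is proved.

Taking $\xi_n=0$ shows that $\aA(\omega)$ is nonempty. The claim applies to any $\xi_n\in D(\theta_{-t_n}\omega)$ with $D\in\dD$, so $\aA$ attracts every such $D$. By invariance,
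\[
\aA(\omega)\subset E_n(\omega):=\phi(n,\theta_{-n}\omega,B(\theta_{-n}\omega))\qquad\text{for all }n\in\NN .
\]
So the claim applies to every sequence in $\aA(\omega)$, and $\aA(\omega)$ is compact.

For measurability, let $(\zeta_j)$ be dense in the closed unit ball of $C_\mu$. Since $E_n(\omega)\supset\aA(\omega)$ and $\dist(E_n(\omega),\aA(\omega))\to0$, we have
\[
d(\eta,\aA(\omega))=\lim_{n\to\infty}d(\eta,E_n(\omega))
=\lim_{n\to\infty}\inf_j\big\|\eta-\phi(n,\theta_{-n}\omega,R(\theta_{-n}\omega)\zeta_j)\big\|_\mu ,
\]
which is measurable in $\omega$. Hence $\aA\in\dD$. Finally, two random attractors are closed and invariant and attract each other, so they coincide.
\end{proof}

\begin{remark}
The inequality $C_F<\lambda_1$ cannot be relaxed to $C_F\le\lambda_1$. Take $G=K=0$ and $F(\xi)=\lambda_1\xi(0)$. Every eigenvector of $-A$ for $\lambda_1$, viewed as a constant function, is then an equilibrium. A random attractor would have to contain all of these, and so could not be compact.
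\end{remark}

\end{document}
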